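\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Limit shapes at zero temperature]{Residual entropy selects the limit shape of periodic dimers at zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the dimer model on a periodic planar bipartite graph, with arbitrary periodic energies and in a simply connected domain, we prove that the limit shape converges as the temperature goes to $0$. The limit is the unique surface of maximal residual entropy among the surfaces of minimal energy.

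We also prove that this limit commutes with the thermodynamic limit: the law of large numbers for the height function is uniform in the temperature, ground states included.

For the Aztec diamond we compute the limit for all weights, and we decide exactly when it is piecewise linear. This answers a question of Berggren and Borodin, who treated generic weights.
\end{abstract}

\section{Introduction}

\subsection{Background}
This paper concerns the dimer model on periodic planar graphs and its macroscopic behaviour at very low temperature. A dimer cover of a planar bipartite graph is encoded by a height function. In a large domain the rescaled height function concentrates near a deterministic surface, the \emph{limit shape}, which minimizes a surface tension functional. This was proved in \cite{CKP} for dominoes and extended to periodic graphs in \cite{KOS,Ku}.

Give each edge $e$ an energy $J_e$ and the weight $e^{-\be J_e}$, where $\be$ is the inverse temperature. Each $\be$ has its limit shape $h_\be$. Accumulation points of $h_\be$ as $\be\to+\infty$ minimize the ground state energy. The density of this energy is a piecewise linear function of the slope, so it can have many minimizers.

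This raises two questions: does $h_\be$ converge, and which minimizer does it select? For Gibbs measures of finite range interactions, convergence at zero temperature holds in dimension one \cite{Br} and can fail in every higher dimension \cite{CH,CS,BBDT}. It therefore cannot be taken for granted.

For limit shapes the problem was taken up by Berggren and Borodin \cite{BB2}, starting from their solution of the doubly periodic Aztec diamond \cite{BB1}. They assume that the tropical spectral curve is smooth, which holds for generic energies. They prove that the Aztec diamond then crystallizes: $h_\be$ converges to a piecewise linear function, given by a Kirchhoff problem. They ask what can happen to the limit shape when the curve is not smooth, and leave this open. They also raise the question of sending the size and $\be$ to infinity together. More recently, a tropical limit of the Aztec diamond was used in \cite{BBG} to sample certain ``astroidal'' domains. We know of no convergence result for general domains, even for generic energies.

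Here we prove convergence and identify the selected surface for all energies and for general simply connected domains. We also treat the joint limit. The proofs are variational and use no formula for finite domains.

\subsection{Settings}

\subsubsection{The graph and the Gibbs measures}
Let $G$ be a connected bipartite graph embedded in the plane. We assume that $\Z^2$ acts on $G$ by translations preserving the colours, that $G/\Z^2$ is finite, that the faces are bounded discs, and that every edge belongs to a periodic (that is, $\Z^2$-invariant) dimer cover. We mark a point $x_f$ in each face $f$, periodically.

Fix a periodic cover $M_0$, and identify covers with their indicator functions. Let $f_e^+$ and $f_e^-$ be the faces to the left and right of the edge $e$, oriented from white to black. A \emph{height function} is an integer-valued function $H$ on faces such that
\[
M(e):=M_0(e)+H(f_e^+)-H(f_e^-)\in\{0,1\}
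\]
for every edge $e$. Then $M$ is a dimer cover, and $M$ determines $H$ up to a constant. The minimum and the maximum of two height functions are height functions.

A periodic cover $M$ has a \emph{slope} $\mu(M)\in\Z^2$, defined by $H(f+v)=H(f)+\mu(M)\cdot v$. The convex hull $N$ of these slopes is the \emph{Newton polygon}. We assume that its interior $N^\circ$ is not empty.

The energies $J_e$ are arbitrary periodic real numbers, and $J(M)$ is the energy per period of a periodic cover. Let $\Lambda$ be a finite set of faces, and let $\partial\Lambda$ consist of the other faces that touch $\Lambda$. If $b$ is a height function on $\Lambda\cup\partial\Lambda$, then $\CH(\Lambda,b)$ is the set of those that agree with $b$ on $\partial\Lambda$. We set $\CE(H)=\sum_e J_eM(e)$, the sum being over the edges that border a face of $\Lambda$. The measure $\PP^{\Lambda,b}_\be$ on $\CH(\Lambda,b)$ is proportional to $e^{-\be\CE}$. For $\be=\infty$ it is the uniform measure on the minimizers of $\CE$.

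\subsubsection{The surface tension and the limit shape}
The characteristic polynomial, its Ronkin function and the surface tension are
\begin{gather*}
P_\be(z)=\sum_{M\text{ periodic}}(-1)^{\mu_1(M)\mu_2(M)}e^{-\be J(M)}z^{\mu(M)},\\
R_\be(X)=\int_{[0,2\pi]^2}\log|P_\be(e^{X+i\theta})|\,\frac{d\theta}{4\pi^2},\qquad
\sigma_\be(p)=\sup_{X\in\R^2}\big(p\cdot X-R_\be(X)\big).
\end{gather*}
We use the following facts from \cite{KOS,KO}. The function $\sigma_\be$ is convex and continuous on $N$. On $N^\circ\setminus\Z^2$ it is real analytic and $\det D^2\sigma_\be=\pi^2$, so it is strictly convex in $N^\circ$. Moreover $R_\be(X)$ is the limiting free energy on large tori in the magnetic field $X$. Hence $\sigma_\be$ is a non-decreasing function of each number $\be J_e$, and it depends continuously on these numbers in the uniform norm.

Let $\Omega$ be a bounded simply connected Lipschitz domain. Let $\phi$ be a Lipschitz function on $\overline\Omega$ with $\nabla\phi\in N$ a.e. We denote by $\CA=\CA(\Omega,\phi)$ the set of such functions that equal $\phi$ on $\partial\Omega$. It is convex and compact for the uniform norm. The functional
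\[
I_\be(h)=\int_\Omega\sigma_\be(\nabla h)
\]
has a unique minimizer $h_\be$ in $\CA$ (see \cite{DS}, or Lemma \ref{lem-unique}).

We say that $(\Lambda_n,b_n)$ \emph{approximates} $(\Omega,\phi)$ if the following holds. The faces of $\Lambda_n$ form a simply connected region. After scaling by $1/n$, this region and its complement converge to $\Omega$ and its complement in Hausdorff distance. Finally, $b_n(f)/n-\phi(x_f/n)\to0$ uniformly in $f\in\partial\Lambda_n$. Functions on $\overline\Omega$ are extended continuously where needed, and we write
\[
\|H-h\|_n=\max_{f\in\Lambda_n}|H(f)/n-h(x_f/n)|.
\]

\medskip\noindent{\bf Variational principle} \cite{CKP,KOS,Ku}.
{\it Let $(\Lambda_n,b_n)$ approximate $(\Omega,\phi)$. Every sequence $H_n\in\CH(\Lambda_n,b_n)$ has a subsequence along which $\|H_n-h\|_n\to0$ for some $h\in\CA$. For fixed $\be<\infty$ and $h\in\CA$, the lower and upper limits in $n$ of
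\[
\frac1{n^2}\log\sum_{H:\ \|H-h\|_n<\delta}e^{-\be\CE(H)}
\]
both tend to $-I_\be(h)$ as $\delta\to0$.}

\subsubsection{Ground state energy and residual entropy}
Let $\tau$ be the largest convex function on $N$ with $\tau(\mu(M))\le J(M)$ for all periodic $M$. It is the ground state energy at a given slope, or \emph{tropical surface tension}. Its domains of linearity form a polyhedral subdivision $\Sigma$ of $N$, whose \emph{cells} are closed and have dimension $0$, $1$ or $2$. The tropical curve of \cite{BB2} is dual to $\Sigma$. It is smooth when all the $2$-cells are triangles of area $1/2$. We make no assumption on $\Sigma$.

For a cell $C$, choose an affine function $\ell_C\le\tau$ with equality exactly on $C$, and let $X_C=\nabla\ell_C$. A periodic cover is \emph{$C$-tight} if $J(M)=\ell_C(\mu(M))$. The \emph{ground state graph} $G_C$ is the union of the $C$-tight covers.

For a $2$-cell $F$ we set
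\[
P_F(z)=\sum_{M\ F\text{-tight}}(-1)^{\mu_1(M)\mu_2(M)}z^{\mu(M)},
\]
and we define $R_F$ and $\sigma_F$ from $P_F$ as above. The function $\sigma_F$ is finite exactly on $F$. Proposition \ref{prop-expansion} shows that the $\sigma_F$ are the restrictions of a single continuous function $\sigma_*$ on $N$. We call $-\sigma_*$ the \emph{residual entropy}. It need not be concave. We set
\[
T(h)=\int_\Omega\tau(\nabla h),\qquad S(h)=\int_\Omega\sigma_*(\nabla h).
\]

\subsection{Results}
\mbox{}

\medskip\noindent{\bf Theorem 1.}
{\it Among the minimizers of $T$ in $\CA$, exactly one minimizes $S$. Call it $h_\infty$. Then $h_\be$ converges uniformly to $h_\infty$ as $\be\to+\infty$.}

\medskip\noindent{\bf Theorem 2.}
{\it Let $(\Lambda_n,b_n)$ approximate $(\Omega,\phi)$. For every $\eps>0$,
\[
\lim_{n\to\infty}\ \sup_{0\le\be\le\infty}\ \PP_\be^{\Lambda_n,b_n}\big(\|H-h_\be\|_n>\eps\big)=0 .
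\]
In particular, $h_\infty$ is the limit shape along every sequence $\be_n\to\infty$, and it is the limit shape of a uniformly chosen cover of minimal energy.}
\medskip

Theorem 2 is not a formal consequence of Theorem 1. When $\be$ is much larger than $n$, an energy difference of order $n$ outweighs the whole entropy. Such differences are invisible to the variational principle.

We now turn to the Aztec diamond, with arbitrary doubly periodic energies on the square lattice. After affine changes of the coordinates and of the heights,
\begin{equation}\label{eq-aztec}
\Omega=(0,1)^2,\qquad N=[0,1]^2,\qquad \phi(x)=x_1x_2 .
\end{equation}
For a continuous function $h$ on $[0,1]^2$ we define
\[
h^\#(p)=\inf_\gamma\ \max_{x\in\gamma}\big(p\cdot x-h(x)\big),\qquad p\in[0,1]^2,
\]
where $\gamma$ runs over the paths from $(0,0)$ to $(1,1)$ in the closed square. A $1$-cell $E$ separating two $2$-cells $F$ and $F'$ gets the conductance $c_E=|X_F-X_{F'}|/|E|$. We write $\cof$ for the cofactor matrix.

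\medskip\noindent{\bf Theorem 3.}
{\it For the Aztec diamond, $h_\infty=g^\#$, where $g$ is the unique Lipschitz function on $N$ with the following two properties.
\begin{enumerate}
\item We have $g(p)=p_1p_2$ on $\partial N$, the function $g$ is affine on every $1$-cell, and at every vertex $\mu$ of $\Sigma$ in $N^\circ$,
\begin{equation}\label{eq-kirchhoff}
\sum_{E=[\mu,\mu']}c_E\,\big(g(\mu')-g(\mu)\big)=0 .
\end{equation}
\item Inside every $2$-cell $F$, the equation $\dv(\cof D^2\sigma_F\,\nabla g)=0$ holds weakly.
\end{enumerate}
Call a $2$-cell \emph{flat} if the values of $g$ at its vertices are those of an affine function.
\begin{itemize}
\item[(a)] If every $2$-cell is flat, then $h_\infty$ is piecewise linear:
\[
h_\infty(x)=\min_\gamma\ \max_{\mu\in\gamma}\big(\mu\cdot x-g(\mu)\big),
\]
where $\gamma$ runs over the edge paths of $\Sigma$ from $(0,0)$ to $(1,1)$, and $\mu$ over their vertices.
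\item[(b)] If $F$ is not flat, a curved region survives. For $p$ in an open dense subset of $F$, the function $h_\infty$ is real analytic near $x=\nabla g(p)$, with
\[
h_\infty(x)=p\cdot x-g(p),\qquad \nabla h_\infty(x)=p,\qquad \det D^2h_\infty(x)<0 .
\]
\end{itemize}}

Whether the Aztec diamond crystallizes is thus decided by the finite linear system \eqref{eq-kirchhoff}. Triangles are always flat, whatever their area. When the tropical curve is smooth, \eqref{eq-kirchhoff} is the Kirchhoff problem of \cite{BB2}.

We also obtain local statistics in the joint limit. If $\mu$ is a vertex of $\Sigma$, all the components of $G_\mu$ are finite (Lemma \ref{lem-components}); this was expected in a footnote of \cite{BB2}. Let $\PP_\mu$ be the product of the uniform dimer measures on these components.

\medskip\noindent{\bf Corollary 4.}
{\it In the setting of Theorem 2, let $\be_n\to\infty$. Suppose that $h_\infty$ is affine on a closed square $Q\subset\Omega$, and that its slope there is a vertex $\mu$ of $\Sigma$. Then the random cover, seen from an independent uniform point of $nQ\cap\Z^2$, converges locally in law to $\PP_\mu$.}

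\subsection{Discussion of the hypotheses and further questions}
The entropy is needed in Theorem 1 even for generic energies. On the honeycomb lattice with its smallest period, $\tau$ is always affine, and every element of $\CA$ minimizes $T$. Crystallization for generic energies is therefore a property of the domain.

The main step is Proposition \ref{prop-onecell}, which locates a region where two different minimizers of $T$ both have their slopes in a single cell. Its proof uses that $\Omega$ is planar and simply connected.

Our method gives no rate of convergence. Corollary 4 concerns a typical point of a facet. The local limit at a prescribed point, which \cite{BB2} hopes for in the Aztec diamond, is not obtained here.

\subsection{Plan of the paper}
In Section \ref{sec-ground} we study the ground state graphs and expand $\sigma_\be$ at low temperature. In Section \ref{sec-aux} we compare two minimizers of a convex functional that is not strictly convex. Theorems 1, 2 and 3 are proved in Sections \ref{sec-th1}, \ref{sec-th2} and \ref{sec-th3}. The last section contains the proof of Corollary 4.

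\section{Ground state graphs and an expansion of the surface tension}\label{sec-ground}

The goal of this section is Proposition \ref{prop-expansion}. It says that $\sigma_\be=\be\tau+\sigma_*+o(1)$, uniformly on $N$.

\subsection{A gauge for each cell}

\begin{lemma}\label{lem-gauge}
For every cell $C$ there are periodic energies $J^C_e\ge0$ that vanish exactly on the edges of $G_C$ and define the same measures $\PP_\be^{\Lambda,b}$ as $J$. They satisfy $J^C(M)=J(M)-\ell_C(\mu(M))$, and their surface tension is $\sigma_\be-\be\ell_C$.
\end{lemma}

\begin{proof}
Let $d_e$ be the vector from the white end to the black end of $e$, turned by a right angle. For the appropriate direction of rotation,
\[
\mu(M)=\sum_{e\in G/\Z^2}\big(M(e)-M_0(e)\big)d_e .
\]
So the $C$-tight covers are the perfect matchings of $G/\Z^2$ of minimal cost for the costs $J_e-X_C\cdot d_e$.

The perfect matching polytope of a bipartite graph is described by non-negativity and one equation at each vertex. Linear programming duality, with strict complementarity, therefore gives periodic numbers $y_v$ such that
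\[
J^C_e:=J_e-X_C\cdot d_e-y_v-y_{v'},\qquad e=vv',
\]
is non-negative and vanishes exactly on the edges of the optimal matchings. The quantities $J^C(M)$ and $J(M)-\ell_C(\mu(M))$ differ by a constant and both have minimum $0$. Hence they are equal.

On the infinite graph, $J_e-J^C_e$ is a sum of two terms, each depending on one end of $e$. So replacing $J$ by $J^C$ changes $\CE$ by a constant on $\CH(\Lambda,b)$. Finally, the characteristic polynomial of $J^C$ is
\[
P^C_\be(z)=e^{\be\ell_C(0)}P_\be(e^{\be X_C}z),
\]
which gives the surface tension.
\end{proof}

\begin{lemma}\label{lem-components}
If $C$ is a vertex of $\Sigma$, every component of $G_C$ is finite.

If $F$ is a $2$-cell, $G_F$ has exactly one infinite component $G'$, and $G'$ satisfies our assumptions on $G$. Moreover
\[
\sigma_F(p)=\sigma'(p-a)-\log q ,
\]
where $\sigma'$ is the surface tension of $G'$ with uniform weights, $a\in\Z^2$, and $q$ is the number of periodic covers of the union of the finite components.
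\end{lemma}

\begin{proof}
We work on the torus. Fix a $C$-tight cover $M$. Direct its edges from black to white, and the other edges of $G_C$ from white to black. Every edge of $G_C$ outside $M$ belongs to another tight cover, hence to a directed cycle. So each component that is not a single edge is strongly connected, and its cycle space is spanned by directed cycles.

Switching $M$ along a directed cycle gives a cover of zero $J^C$-energy, that is, a tight cover. The slope changes by the homology class of the cycle, turned by a right angle. If $C$ is a point, all these classes vanish, and the components lift to finite graphs.

If $C=F$, the differences of tight slopes span the plane, so two cycles have independent classes. These cycles meet. They therefore lie in one component, whose faces on the torus are discs. Its lift $G'$ is connected. The other components lie in these discs and lift to finite graphs.

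A tight cover is an arbitrary choice of a cover of each component. Thus $P_F$ is $\pm qz^a$ times the characteristic polynomial of $G'$, up to changes of sign $z_i\mapsto-z_i$. Signs do not affect the Ronkin function.
\end{proof}

In particular, $\sigma_F$ is continuous on $F$ and strictly convex in $F^\circ$. On $F^\circ\setminus\Z^2$ it is real analytic with positive definite Hessian.

\subsection{The expansion}

\begin{proposition}\label{prop-expansion}
For every $2$-cell $F$, the function $\sigma_\be-\be\ell_F$ increases to $\sigma_F$ pointwise on $N$ as $\be\to+\infty$. The function $\sigma_\be-\be\tau$ increases uniformly on $N$ to a continuous function $\sigma_*$, and $\sigma_*=\sigma_F$ on each $F$.
\end{proposition}

\begin{proof}
The function $\sigma_\be-\be\ell_F$ is the surface tension of the non-negative energies $J^F$. So it increases with $\be$, and the Ronkin function $R_\be^F$ of $P_\be^F$ decreases.

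The coefficients of $P^F_\be$ converge to those of $P_F$. The Mahler measure is a continuous function of the coefficients of a polynomial of bounded degree \cite{Bo}. Hence $R^F_\be(X)$ decreases to $R_F(X)$, and
\[
\sup_\be\,(\sigma_\be-\be\ell_F)(p)=\sup_X\sup_\be\big(p\cdot X-R_\be^F(X)\big)=\sigma_F(p).
\]
On $F$ we have $\ell_F=\tau$, and the convergence is uniform by Dini's theorem. There are finitely many cells.
\end{proof}

\section{Auxiliary results on pairs of minimizers}\label{sec-aux}

In this section $K$ is a convex polygon and $\sigma$ is a continuous convex function on $K$. We minimize $I(h)=\int_\Omega\sigma(\nabla h)$ among Lipschitz functions with gradient in $K$ and given boundary values. The set of minimizers is non-empty, convex and compact.

\subsection{Averaging translates}
Comparing a minimizer with its translates is a classical device, which goes back to Haar and Rad\'o. We combine it with an average over the translations.

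Let $h_1,h_2$ be two minimizers with the same boundary values. Put $u=h_1-h_2$, and assume that $m:=\max u>0$. Let $A$ be the union of $\{u\ge m/2\}$ and of the bounded components of its complement in $\R^2$. As $\Omega$ is simply connected, $A$ is a compact subset of $\Omega$. Note that $u=m/2$ on $\partial A$. Let $W$ be the interior of $A$.

Let $\eta_\eps$ be a smooth radial probability density that is positive exactly on the open disc $D(0,\eps)$. We write $h^\eps=h*\eta_\eps$ and $\bar h=(h_1+h_2)/2$. Let $Y_\eps(x)$ be the convex hull of the essential ranges of $\nabla h_1$ and $\nabla h_2$ on $D(x,\eps)$. It contains $\nabla h_1^\eps(x)$ and $\nabla h^\eps_2(x)$. The barycentre $\nabla\bar h^\eps(x)$ lies in its relative interior.

\begin{lemma}\label{lem-average}
There is $r>0$ such that the following holds for $0<\eps\le r$.
\begin{enumerate}
\item Each of $h_1^\eps$, $h_2^\eps$, $\bar h^\eps$ agrees on $W$, up to a constant, with a minimizer.
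\item For every $x\in W$, the function $\sigma$ is affine on $Y_\eps(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A'=A\cup\{u\ge m/8\}$. Choose $r$ so that $A'$ is at distance more than $6r$ from $\partial\Omega$ and $2r\max_K|p|<m/8$. For $|z|\le2r$, set
\[
k=h_1(\cdot+z)-m/4 .
\]
Define $w=k-h_2$ on $A$, $w=(k-h_2)_+$ on $A'\setminus A$, and $w=0$ elsewhere. We have $k>h_2$ near $\partial A$, and $k<h_2$ at the points near $A'$ that are not in $A'$. So $w$ is Lipschitz, with compact support in $\Omega\cap(\Omega-z)$.

Almost everywhere on the support of $w$, the pair $(\nabla(h_2+w),\nabla(k-w))$ is a permutation of $(\nabla h_2,\nabla k)$. Thus $h_2+w$ is a competitor for $h_2$, the function $k-w$ is a competitor for $k$ on $\Omega-z$, and the two changes of energy add up to $0$. Both changes are non-negative, so both vanish.

Hence $h_{1,z}:=h_2+w$ is a minimizer, equal to $h_1(\cdot+z)-m/4$ on $A$. Symmetrically, there is a minimizer $h_{2,z}$ equal to $h_2(\cdot+z)+m/4$ on $A$. Both depend continuously on $z$. Their averages are minimizers, which gives (1).

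Now average over $i\in\{1,2\}$, and over $z$ with density $\eta_{2r}$. The result is a minimizer, so Jensen's inequality for $\sigma$ is an equality at almost every point. This means that $\sigma$ is affine on $Y_{2r}(x)$ for almost every $x\in W$. Every disc $D(x,r)$ with $x\in W$ is contained in $D(x',2r)$ for one of these points $x'$. This gives (2).
\end{proof}

We now fix $\eps\le r/2$ so small that $|u^\eps-u|<m/8$ on $A$. Let $x_0$ be a point where $u=m$. By Sard's theorem, $u^\eps$ has a regular value $t\in(5m/8,3m/4)$. The component of $\{u^\eps>t\}$ containing $x_0$ has its closure in $\{u>m/2\}$. Let $\Gamma$ be its outer boundary, a smooth Jordan curve, and let $V$ be the inside of $\Gamma$. Then $\overline V\subset W$ and
\begin{equation}\label{eq-strict}
\max_\Gamma u<m=\max_{\overline V}u .
\end{equation}
At $x\in\Gamma$, the normal $\nabla u^\eps(x)\ne0$ is a difference of two points of $Y_\eps(x)$.

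The next lemma is known \cite{DS}. In our setting it takes a few lines.

\begin{lemma}\label{lem-unique}
If $\sigma$ is strictly convex in $K^\circ$, the minimizer is unique. If $k_1$ and $k_2$ are minimizers for their own boundary values, then $k_1-k_2$ attains its maximum on $\partial\Omega$.
\end{lemma}

\begin{proof}
Suppose that $h_1\ne h_2$, labelled so that $m>0$. A segment on which $\sigma$ is affine lies in a side of $K$. By Lemma \ref{lem-average}, the normal to $\Gamma$ takes finitely many directions. This is impossible for a smooth closed curve.

Let $c=\max_{\partial\Omega}(k_1-k_2)$. The functions $\min(k_1,k_2+c)$ and $\max(k_1,k_2+c)$ have the boundary values of $k_1$ and $k_2+c$, and the same total energy. So the first is a minimizer, and it equals $k_1$.
\end{proof}

\subsection{Two surfaces of minimal energy share a cell}

\begin{proposition}\label{prop-onecell}
Let $h_1,h_2$ minimize $T$ in $\CA$, with $\max(h_1-h_2)>0$. There are a $2$-cell $F$ and a smooth Jordan domain $V$, with $\overline V\subset\Omega$, such that
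\begin{enumerate}
\item $\nabla h_1\in F$ and $\nabla h_2\in F$ a.e.\ in a neighbourhood of $\overline V$;
\item $\max_{\overline V}(h_1-h_2)>\max_{\partial V}(h_1-h_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the construction above with $\sigma=\tau$. Property (2) is \eqref{eq-strict}.

A convex set on which $\tau$ is affine lies in a cell. For $x\in W$ and $\delta\in\{\eps,r\}$, let $C_\delta(x)$ be the smallest cell containing $Y_\delta(x)$. Then $C_\eps(x)\subset C_r(x)$, and $\nabla\bar h^\delta(x)$ lies in the relative interior of $C_\delta(x)$. On $\Gamma$ these cells have dimension at least $1$.

The proof has three steps. We first show that $\Gamma$ is straight wherever it does not see a $2$-cell. Next we show that it sees only one $2$-cell. Finally we pass from $\Gamma$ to its inside.

\smallskip
{\bf First step.}
Let $\Gamma_2$ be the set of $x\in\Gamma$ where $C_\eps(x)$ is a $2$-cell. On a connected part of $\Gamma\setminus\Gamma_2$, the continuous map $\nabla\bar h^\eps$ stays in the relative interiors of $1$-cells. So $C_\eps$ is a fixed $1$-cell $E$ there, and the normal to $\Gamma$ is parallel to $E$.

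Consequently $\Gamma_2$ is not empty. Each component of $\Gamma\setminus\overline{\Gamma_2}$ is a straight segment, perpendicular to its cell $E$.

If $y\in\Gamma_2$ and $|x-y|<r/2$, then $D(y,\eps)\subset D(x,r)$, and so $C_r(x)=C_\eps(y)$. Thus $C_r$ is a fixed $2$-cell near each point of $\overline{\Gamma_2}$.

\smallskip
{\bf Second step.}
Consider one of the segments, with its cell $E$. At each of its points, endpoints included, $C_r$ contains $E$. We claim that $C_r$ cannot take two different $2$-cells $F$ and $F'$ as values on this segment.

Suppose that it does. Choose orthonormal coordinates in which the segment lies on the $x_1$-axis. On the open set
\[
O=F^\circ\cup\operatorname{relint}E\cup F'^\circ
\]
we have $\tau(p)=\ell(p)+\kappa|p_1-c|$, where $\ell$ is affine and $\kappa>0$. Along the segment $\nabla\bar h^r\in O$. Moreover $\partial_1\bar h^r-c$ is non-zero with opposite signs at two points $(a,0)$ and $(a',0)$, with $a<a'$.

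Let $\chi(x)=\chi_1(x_1)\chi_2(x_2)$, with the following smooth factors. The function $\chi_1$ goes from $0$ to $1$ in a short interval around $a$, returns to $0$ in a short interval around $a'$, and is constant elsewhere. The function $\chi_2$ is a narrow non-negative bump at $0$.

For small real $s$, the gradient of $\bar h^r+s\chi$ lies in $O$ on the support of $\chi$. The term $\ell$ does not contribute to the change of energy, and $\partial_1\chi$ vanishes except near the two points. So the energy changes by exactly $\pm2\kappa s\int\chi_2$, with a sign that does not depend on $s$. This is negative for one sign of $s$, which contradicts Lemma \ref{lem-average}(1). The claim is proved.

We can now assign a $2$-cell to each $x\in\Gamma$. It is $C_r(x)$ if $x\in\overline{\Gamma_2}$, and otherwise it is the only $2$-cell taken by $C_r$ on the segment through $x$. This assignment is locally constant, hence equal to a single cell $F$. So $C_r\subset F$ on all of $\Gamma$. In other words, $\nabla h_1$ and $\nabla h_2$ lie in $F$ almost everywhere within distance $r$ of $\Gamma$.

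\smallskip
{\bf Third step.}
The function $\rho=\tau-\ell_F$ is non-negative on $N$ and vanishes exactly on $F$. Set
\[
\Delta_i=\int_V\rho(\nabla h_i^\eps),\qquad i=1,2 .
\]
The integrands vanish within distance $r/2$ of $\Gamma$.

For $\lambda>1$ close to $1$, let $k(x)=\lambda^{-1}h_1^\eps(\lambda x)$. Since $t$ is a regular value of $u^\eps$, the equation $k-h_2^\eps=t$ defines a Jordan curve close to $\Gamma$. Let $V_\lambda$ be its inside. Replacing $h_2^\eps$ by $k-t$ in $V_\lambda$ gives a competitor, and it does not change the integral of $\ell_F$. By Lemma \ref{lem-average}(1),
\[
\Delta_2=\int_{V_\lambda}\rho(\nabla h_2^\eps)\le\int_{V_\lambda}\rho(\nabla k)=\lambda^{-2}\int_{\lambda V_\lambda}\rho(\nabla h_1^\eps)=\lambda^{-2}\Delta_1 .
\]
Symmetrically, $\Delta_1\le\lambda^{-2}\Delta_2$. Hence $\Delta_1=\Delta_2=0$.

It follows that $\nabla\bar h^\eps(x)\in F$ for every $x\in V$. This point is in the relative interior of $C_\eps(x)$, so $C_\eps(x)\subset F$. This proves (1).
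\end{proof}

\section{Proof of Theorem 1: convergence and selection}\label{sec-th1}

Say that $h\in\CA$ is \emph{selected} if it minimizes $T$, and minimizes $S$ among the minimizers of $T$.

\subsection{Accumulation points are selected}
Let $h$ be an accumulation point of $h_\be$ as $\be\to+\infty$. By Proposition \ref{prop-expansion}, $\sigma_\be/\be\to\tau$ uniformly. As $T$ is lower semicontinuous, $h$ minimizes $T$. Let $T_0$ be the minimal value, and let $k$ be any minimizer.

Fix $B>0$ and take $\be\ge B$. We have $T(h_\be)\ge T_0$ and $\sigma_B-B\tau\le\sigma_\be-\be\tau\le\sigma_*$. Therefore
\[
I_B(h_\be)-BT_0\le I_\be(h_\be)-\be T_0\le I_\be(k)-\be T(k)\le S(k).
\]
The functional $I_B$ is lower semicontinuous, so $I_B(h)-BT(h)\le S(k)$. Letting $B\to+\infty$, we get $S(h)\le S(k)$. Thus $h$ is selected.

\subsection{Uniqueness}

\begin{lemma}\label{lem-local}
Let $h$ be selected. Let $V$ be a smooth Jordan domain with $\overline V\subset\Omega$, and suppose that $\nabla h\in F$ a.e.\ in $V$, for some $2$-cell $F$. Then $h$ minimizes $\int_V\sigma_F(\nabla h)$ among the functions with gradient in $F$ and the same values on $\partial V$.
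\end{lemma}

\begin{proof}
As $\tau$ is affine on $F$, replacing $h$ in $V$ by such a function does not change $T$. Hence it cannot decrease $S$.
\end{proof}

Suppose that $h_1\ne h_2$ are both selected, labelled so that $\max(h_1-h_2)>0$. Take $F$ and $V$ from Proposition \ref{prop-onecell}. By Lemma \ref{lem-local}, both functions are minimizers for $\sigma_F$ in $V$. By Lemma \ref{lem-unique}, their difference attains its maximum over $\overline V$ on $\partial V$. This contradicts Proposition \ref{prop-onecell}(2).

So there is only one selected function $h_\infty$. Since $\CA$ is compact, $h_\be\to h_\infty$. This proves Theorem 1.

\section{Proof of Theorem 2: uniformity in the temperature}\label{sec-proof-th2}\label{sec-th2}

\subsection{Three estimates valid at every temperature}
The energy $\CE$ is an affine function of $H$. Hence
\[
\CE(H\wedge H')+\CE(H\vee H')=\CE(H)+\CE(H').
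\]
By Holley's inequality \cite{Ho}, if $b\le b'$ on $\partial\Lambda$, then $\PP_\be^{\Lambda,b}$ is stochastically smaller than $\PP_\be^{\Lambda,b'}$. The case $\be=\infty$ follows by taking the limit. We call this property \emph{monotonicity}. For every $\be\in[0,\infty]$, conditioning on the heights outside $\Lambda'\subset\Lambda$ gives a measure of the form $\PP_\be^{\Lambda',b'}$.

Concentration follows as in \cite{CEP}. Reveal $H$ along a path of $O(n)$ adjacent faces from $\partial\Lambda_n$ to a face $f$. Each new height has at most two possible values, and they are consecutive. By monotonicity and invariance under $H\mapsto H+1$, the conditional expectation of $H(f)$ moves by at most $1$ at each step. Azuma's inequality gives
\begin{equation}\label{eq-azuma}
\PP_\be^{\Lambda_n,b_n}\big(|H(f)-\mathbb E H(f)|>\delta n\big)\le2e^{-c\delta^2n},
\end{equation}
with $c>0$ independent of $\be$ and $f$.

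Finally, $\CH(\Lambda_n,b_n)$ has at most $e^{Ln^2}$ elements, for a constant $L$. Hence
\begin{equation}\label{eq-energy}
\PP_\be^{\Lambda_n,b_n}\big(\CE\ge\min\CE+\delta n^2\big)\le e^{(L-\be\delta)n^2}.
\end{equation}

\subsection{Barriers made of ground states}
Inside one cell we can choose boundary values for which the ground states are known exactly.

\begin{lemma}\label{lem-barrier}
Let $F$ be a $2$-cell and $V$ a smooth Jordan domain. Let $\psi$ be Lipschitz with $\nabla\psi\in F$ in a neighbourhood of $\overline V$. Assume that $\psi$ minimizes $\int_V\sigma_F(\nabla\psi)$ for its own boundary values.

Then some $(\Lambda'_n,b_n')$ approximating $(V,\psi)$ has the following property. For every sequence $\be_n\in[0,\infty]$ tending to $\infty$, we have $\|H-\psi\|_n\to0$ in probability under $\PP_{\be_n}^{\Lambda'_n,b'_n}$.
\end{lemma}

\begin{proof}
Call a height function \emph{tight} if its cover uses only edges of $G_F$. Minima and maxima of tight height functions are tight. We first approximate $\psi$ by tight height functions.

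Let $H_i$ be the height functions of $F$-tight periodic covers whose slopes $\mu_i$ are the vertices of $F$. Fix $p_0\in F^\circ$ and $\kappa\in(0,1)$, and put $\psi_\kappa(x)=(1-\kappa)\psi(x)+\kappa p_0\cdot x$. For a small fixed $\delta>0$, and for faces near $n\overline V$, set
\[
b(f)=\min_{|y-x_f|\le\delta n}\ \max_i\Big(H_i(f)+\big\lfloor n\psi_\kappa(y/n)-\mu_i\cdot y\big\rfloor\Big).
\]
The term indexed by $y$ equals
\[
n\psi_\kappa(y/n)+\max_i\mu_i\cdot(x_f-y)+O(1).
\]
It is at least $n\psi_\kappa(x_f/n)+c\kappa|x_f-y|-O(1)$, for some $c>0$. So the minimum is attained at bounded distance from $x_f$, and $b(f)=n\psi_\kappa(x_f/n)+O(1)$. For large $n$, the minima at two adjacent faces can be taken over the same set of points $y$. Hence $b$ is a tight height function.

Letting $\kappa\to0$ slowly with $n$, we obtain tight functions $b_n'$ that approximate $\psi$. We take for $\Lambda_n'$ any simply connected approximation of $nV$.

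We now use the energies $J^F$ of Lemma \ref{lem-gauge}. Let $Z_n$ be the number of tight elements of $\CH(\Lambda_n',b_n')$; these are the elements of zero energy. Apply the variational principle to the infinite component of $G_F$, and choose the covers of the finite components freely. By Lemma \ref{lem-components},
\begin{equation}\label{eq-lower}
\liminf_n n^{-2}\log Z_n\ge-\int_V\sigma_F(\nabla\psi).
\end{equation}

Fix $\eps>0$ and $B<\infty$. Write $\CE^F\ge0$ for the energy defined by $J^F$. When $\be_n\ge B$,
\[
\PP_{\be_n}^{\Lambda'_n,b'_n}\big(\|H-\psi\|_n\ge\eps\big)\le\frac1{Z_n}\sum_{\|H-\psi\|_n\ge\eps}e^{-B\CE^F(H)}.
\]
Let $\mathcal B$ be the compact set of $h\in\CA(V,\psi)$ with $\|h-\psi\|_\infty\ge\eps$. By the variational principle, the sum is at most $\exp(-n^2a_B+o(n^2))$, where
\[
a_B=\min_{h\in\mathcal B}\int_V(\sigma_B-B\ell_F)(\nabla h).
\]
These functionals are lower semicontinuous on $\mathcal B$, and they increase with $B$ by Proposition \ref{prop-expansion}. So $a_B$ increases to $\min_{h\in\mathcal B}\int_V\sigma_F(\nabla h)$, where $\sigma_F=+\infty$ outside $F$. By Lemma \ref{lem-unique}, this limit is larger than $\int_V\sigma_F(\nabla\psi)$. Taking $B$ large and using \eqref{eq-lower} completes the proof.
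\end{proof}

\subsection{Identification of the limit}
The map $\be\mapsto h_\be$ is continuous on $[0,\infty]$. At finite $\be$ this follows from the continuity of $\sigma_\be$ and from uniqueness; at infinity it is Theorem 1. So it is enough to prove that $\|H-h_\be\|_n\to0$ in probability under $\PP_{\be_n}^{\Lambda_n,b_n}$ whenever $\be_n\to\be\in[0,\infty]$, along any subsequence of $n$.

\subsubsection{The case $\be<\infty$}
By the variational principle, the event $\|H-h_\be\|_n>\eps$ has probability at most $e^{-cn^2}$ at inverse temperature $\be$. Passing from $\be$ to $\be_n$ multiplies probabilities by at most $e^{o(n^2)}$.

\subsubsection{The case $\be=\infty$}
By \eqref{eq-azuma} and compactness, after extracting a subsequence there is a deterministic $k\in\CA$ such that $\|H-k\|_n\to0$ in probability. We must show that $k=h_\infty$.

We first check that $k$ minimizes $T$. By \eqref{eq-energy}, there are height functions $H_n$ with $\|H_n-k\|_n\to0$ and $\CE(H_n)\le\min\CE+o(n^2)$. For fixed $B$ they satisfy
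\[
e^{-B\CE(H_n)}\ge e^{-Ln^2-o(n^2)}\sum_He^{-B\CE(H)}.
\]
The variational principle gives $I_B(k)\le I_B(h)+L$ for every $h\in\CA$. Dividing by $B$ and letting $B\to+\infty$ gives $T(k)\le T(h)$.

Now suppose that $\max(k-h_\infty)>0$. Apply Proposition \ref{prop-onecell} to $k$ and $h_\infty$. Choose $c$ such that
\[
\max_{\partial V}(k-h_\infty)<c<\max_{\overline V}(k-h_\infty).
\]
By Lemma \ref{lem-local}, the function $\psi=h_\infty+c$ satisfies the hypotheses of Lemma \ref{lem-barrier}. Let $(\Lambda_n',b_n')$ be given by that lemma.

With probability tending to $1$, we have $H\le b_n'$ on $\partial\Lambda_n'$. Condition on the heights outside $\Lambda_n'$. On this event, monotonicity shows that $H$ is stochastically smaller on $\Lambda_n'$ than a sample of $\PP_{\be_n}^{\Lambda_n',b_n'}$. The latter converges to $\psi$. Hence $k\le h_\infty+c$ in $V$, which contradicts the choice of $c$.

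If $\max(h_\infty-k)>0$, we argue in the same way with $\psi=h_\infty-c$ and the inequalities reversed. Therefore $k=h_\infty$, and Theorem 2 is proved.

\section{Proof of Theorem 3: the Aztec diamond}\label{sec-th3}

We work in the coordinates \eqref{eq-aztec}. The transform $h^\#$ is a Legendre transform for saddle surfaces, and it linearizes the Euler--Lagrange equation. That the intercept of the tangent plane satisfies a linear equation is the basis of the method of Kenyon and Prause \cite{KP}. The minimax formula has the advantage of being stable:
\[
\|h^\#-k^\#\|_\infty\le\|h-k\|_\infty,\qquad |h^\#(p)-h^\#(p')|\le\sqrt2\,|p-p'| .
\]

\subsection{Saddles}
Call a continuous function $h$ on $[0,1]^2$ a \emph{saddle} if two conditions hold. First, $h=x_1x_2$ on the boundary. Second, for every $p\in\R^2$ and every open $U\subset\Omega$, the function $p\cdot x-h(x)$ attains its maximum and its minimum over $\overline U$ on $\partial U$. A uniform limit of saddles is a saddle.

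The next lemma adapts Rad\'o's argument for minimal surfaces.

\begin{lemma}\label{lem-rado}
Let $h$ be a saddle, $p\in[0,1]^2$, $x_0\in\Omega$ and $v(x)=p\cdot x-h(x)$. Suppose that
\[
v(x_0+y)=v(x_0)+q(y)+o(|y|^j),
\]
where $q$ is a homogeneous polynomial of degree $j\ge2$ with $2j$ changes of sign on the unit circle. Then $j=2$ and $h^\#(p)=v(x_0)$.
\end{lemma}

\begin{proof}
Let $a=v(x_0)$. There are $2j$ short open segments issuing from $x_0$ on which, alternately, $v<a$ and $v>a$.

By the minimum principle, every component of $\{v<a\}$ in the closed square meets the boundary. On each side of the square, $v$ is monotone and is smallest at $(0,0)$ or at $(1,1)$. So the component contains one of these two corners.

Two of the lower segments cannot lie in the same component. Otherwise there would be a Jordan curve through $x_0$, with $v\le a$ on it, enclosing part of an upper segment. This would violate the maximum principle.

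Hence $j=2$, and there is a path from $(0,0)$ to $(1,1)$ on which $v\le a$. In the same way there is a path from $(1,0)$ to $(0,1)$ on which $v\ge a$. Every path from $(0,0)$ to $(1,1)$ meets the latter. So $h^\#(p)=a$.
\end{proof}

\begin{proposition}\label{prop-smooth}
Let $\sigma$ be smooth on $\R^2$, with Hessian bounded between two positive multiples of the identity. Let $h$ minimize $\int_\Omega\sigma(\nabla h)$ in $\CA$, and let $g=h^\#$. Then $g$ is a saddle, $g\in\CA$ and $g^\#=h$. Moreover $g$ is smooth in $N^\circ$, and
\begin{equation}\label{eq-linear}
\cof D^2\sigma:D^2g=0 .
\end{equation}
\end{proposition}

\begin{proof}
Consider first the minimizer $h$ with boundary values $x_1x_2$ and no constraint on the gradient. Comparison with affine functions gives
\begin{equation}\label{eq-bounds}
\max(0,x_1+x_2-1)\le h(x)\le\min(x_1,x_2).
\end{equation}
For $0<s<1$, these bounds show that $h(x_1+s,x_2)-h(x_1,x_2)\in[0,s]$ on the boundary of $[0,1-s]\times[0,1]$. By comparison the same holds inside. The second variable is treated in the same way. So $\nabla h\in N$, and $h$ is the minimizer in $\CA$.

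By classical regularity theory \cite{GT}, $h$ is smooth in $\Omega$ and up to the open sides of the square. It solves the uniformly elliptic equation
\[
a^{ij}\partial_{ij}h=0,\qquad (a^{ij})=D^2\sigma(\nabla h),
\]
so it is a saddle. The derivatives $\partial_ih$ are not constant. By the strong maximum principle, $\nabla h\in N^\circ$ in $\Omega$.

Let $x_0\in\Omega$ and $p=\nabla h(x_0)$. By \cite{HW}, the function $p\cdot x-h$ has at $x_0$ a non-zero leading Taylor term of some degree $j\ge2$, which is harmonic after a linear change of variables. Lemma \ref{lem-rado} gives
\begin{equation}\label{eq-legendre}
\det D^2h(x_0)<0,\qquad g(\nabla h(x_0))=x_0\cdot\nabla h(x_0)-h(x_0).
\end{equation}

We claim that $\nabla h:\Omega\to N^\circ$ is proper. Suppose that $x_k\to x_*\in\partial\Omega$ and $\nabla h(x_k)\to p\in N^\circ$. On an open side, the tangential derivative of $h$ is $0$ or $1$. So $x_*$ is a corner. With $v=p\cdot x-h$, identity \eqref{eq-legendre} gives $g(p)=v(x_*)$.

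We use a barrier at the origin. Put $s=x_1+x_2$ and
\[
w_0=2s-(x_1-x_2)^2/s .
\]
In the first quadrant, $D^2w_0$ is negative semidefinite, with norm comparable to $1/s$. Also $D^2(s^\alpha w_0)=s^\alpha D^2w_0+O(\alpha s^{\alpha-1})$. So for small $\alpha>0$ we have $a^{ij}\partial_{ij}(s^\alpha w_0)\le0$. On the boundary of the triangle $\{s\le1\}$ we have $s^\alpha w_0\ge h$. Hence $0\le h\le2s^{1+\alpha}$ in this triangle.

The same argument applies at the other corners, after reflecting the square and subtracting an affine function. It shows that $(0,0)$ and $(1,1)$ are strict local minima of $v$, and that $(1,0)$ and $(0,1)$ are strict local maxima. So $g(p)$ is larger than the values of $v$ at the first two corners. Following the boundary and cutting the corner $(1,0)$, or $(0,1)$, shows that $g(p)$ is smaller than the values at the last two. This contradiction proves the claim.

A proper local diffeomorphism from $\Omega$ to $N^\circ$ is a diffeomorphism. By \eqref{eq-legendre}, $g$ is smooth in $N^\circ$ and $\nabla g=(\nabla h)^{-1}$. Therefore, at corresponding points,
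\[
\cof D^2\sigma:D^2g=\frac{D^2\sigma:D^2h}{\det D^2h}=0 .
\]
The function $g$ also satisfies \eqref{eq-bounds}. The lower bound comes from the endpoints of the paths, and the upper bound from the two paths along the boundary. So $g=p_1p_2$ on $\partial N$, and $g$ is a saddle in $\CA$. Finally, Lemma \ref{lem-rado} applied to $g$ at the point $p=\nabla h(x)$ gives $g^\#(x)=p\cdot x-g(p)=h(x)$.
\end{proof}

\subsection{The equations for $g$}
The rows of the cofactor matrix of a Hessian are divergence free. So \eqref{eq-linear} can be written as
\begin{equation}\label{eq-weak}
\int_{N^\circ}g\ \cof D^2\chi:D^2\sigma=0\qquad\text{for all }\chi\in C_c^\infty(N^\circ).
\end{equation}
This makes sense for continuous $g$ and convex $\sigma$, since $D^2\sigma$ is then a matrix of measures. It is preserved under uniform convergence of $g$ and $\sigma$.

Each $\sigma_\be$ is a uniform limit on $N$ of functions as in Proposition \ref{prop-smooth}: take a maximum of finitely many affine functions, mollify it, and add a small multiple of $|p|^2$. By uniqueness, the corresponding minimizers converge to $h_\be$. So $g_\be:=h_\be^\#$ is a saddle in $\CA$, we have $g_\be^\#=h_\be$, and $(g_\be,\sigma_\be)$ satisfies \eqref{eq-weak}.

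By Theorem 1, $g_\be$ converges uniformly to $g:=h_\infty^\#$. This is a saddle in $\CA$, and $g^\#=h_\infty$. We now take the limit in \eqref{eq-weak} at two different scales.

\subsubsection{The $1$-cells}
Since $\sigma_\be/\be\to\tau$, the pair $(g,\tau)$ satisfies \eqref{eq-weak}. The measure $D^2\tau$ is carried by the interior $1$-cells. On a $1$-cell $E$ with unit normal $\nu$, it has density $c_E|E|\,\nu\otimes\nu$ with respect to length. Thus
\[
\sum_Ec_E|E|\int_Eg\,\partial_E^2\chi=0,
\]
where $\partial_E$ is the unit tangential derivative.

Test functions supported near a point of the relative interior of $E$ show that $g$ is affine on $E$. Next take $\chi$ supported near an interior vertex $\mu$ and equal to $1$ in a neighbourhood of $\mu$. Integration by parts gives \eqref{eq-kirchhoff}. The conductances are positive and the graph of $1$-cells is connected. By the discrete maximum principle, property (1) determines $g$ on all the $1$-cells.

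\subsubsection{The $2$-cells}
In $F^\circ$ we have $D^2\sigma_\be=D^2(\sigma_\be-\be\ell_F)$. By Proposition \ref{prop-expansion}, the pair $(g,\sigma_F)$ satisfies \eqref{eq-weak} for $\chi\in C_c^\infty(F^\circ)$.

The gradient of $\sigma_F$ is locally bounded in $F^\circ$, so the measure $D^2\sigma_F$ has no atoms. It is smooth outside a finite set. Hence $A_F=\cof D^2\sigma_F$ is a locally integrable function, positive definite a.e., with divergence free rows. As $g$ is Lipschitz, we get
\[
\int_{F}A_F\nabla g\cdot\nabla\chi=0 .
\]
This is property (2). By dominated convergence it extends to Lipschitz functions $\chi$ with compact support in $F^\circ$.

Let $w$ be the difference of two Lipschitz solutions with the same values on $\partial F$. Testing with $(\pm w-\delta)_+$, for $\delta>0$, shows that $w=0$. So (1) and (2) determine $g$.

\subsection{Crystal or curved region}
Suppose that every $2$-cell is flat. By the uniqueness just proved, $g$ is affine on every cell, and so is $p\mapsto p\cdot x-g(p)$. A sublevel set of this function meets each cell in a convex set. If that set is not empty, it contains a vertex of the cell, and all the vertices it contains are joined within it by $1$-cells. So a sublevel set joins $(0,0)$ to $(1,1)$ exactly when it contains an edge path between them. This gives (a).

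Suppose now that $F$ is not flat. Remove from $F^\circ$ the finitely many singular points of $\sigma_F$. On the remaining connected set, $g$ solves the elliptic equation $A_F:D^2g=0$, whose coefficients are real analytic. So $g$ is real analytic there. It is not affine, so $D^2g\ne0$ on an open dense subset. On that subset the equation forces $\det D^2g<0$.

For $p$ in this subset and $x=\nabla g(p)$, Lemma \ref{lem-rado} applied to the saddle $g$ gives
\[
h_\infty(x)=g^\#(x)=p\cdot x-g(p).
\]
As $\nabla g$ is a local analytic diffeomorphism at $p$, the function $h_\infty$ is analytic near $x$. It satisfies $\nabla h_\infty(x)=p$ and $D^2h_\infty(x)=(D^2g(p))^{-1}$. This gives (b) and ends the proof of Theorem 3.

\section{Local statistics: proof of Corollary 4}

Let $\Lambda_n'$ be a simply connected set of faces approximating $nQ$. Condition on the heights outside $\Lambda_n'$. By Theorem 2, with probability tending to $1$ the resulting boundary values are within $o(n)$ of $n$ times the affine function $h_\infty|_Q$. Consider any sequence of such boundary values. We use the energies $J^\mu$ of Lemma \ref{lem-gauge}.

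At a fixed inverse temperature $B$, the surface tension of $J^\mu$ at the slope $\mu$ is
\[
\sigma_B(\mu)-B\tau(\mu)\le\sigma_*(\mu).
\]
By the variational principle, the partition function in $\Lambda_n'$ is at least $\exp(-n^2|Q|\sigma_*(\mu)-o(n^2))$. It has at most $e^{Ln^2}$ terms. So for large $n$ the minimal $J^\mu$-energy is at most $L'n^2/B$, with $L'$ independent of $B$. As $B$ is arbitrary, this minimal energy is $o(n^2)$.

The energies $J^\mu_e$ are bounded below by a positive constant outside $G_\mu$. By \eqref{eq-energy}, with probability tending to $1$ only $o(n^2)$ dimers in $nQ$ lie outside $G_\mu$.

Fix a finite window of edges. By Lemma \ref{lem-components}, it meets finitely many components of $G_\mu$, all finite. Translate it by a uniform point of $nQ\cap\Z^2$. With probability tending to $1$, every vertex of these components is then covered by an edge of $G_\mu$.

Condition on this event and on the cover outside these components. All the covers of the components have zero $J^\mu$-energy, so they are equally likely. The cover in the window therefore has the law given by $\PP_\mu$. This proves Corollary 4.

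\begin{thebibliography}{BBDT}

\bibitem[BBDT]{BBDT} S.~Barbieri, R.~Bissacot, G.~Dalle Vedove and P.~Thieullen, \emph{Zero-temperature chaos in bidimensional models with finite-range potentials}, arXiv:2208.10346.

\bibitem[BB1]{BB1} T.~Berggren and A.~Borodin, \emph{Geometry of the doubly periodic Aztec dimer model}, arXiv:2306.07482.

\bibitem[BB2]{BB2} T.~Berggren and A.~Borodin, \emph{Crystallization of the Aztec diamond}, arXiv:2410.04187.

\bibitem[BBG]{BBG} T.~Berggren, A.~Borodin and T.~George, \emph{Dimer models on astroidal zig-zag graphs}, arXiv:2605.03896.

\bibitem[Bo]{Bo} D.~W.~Boyd, \emph{Uniform approximation to Mahler's measure in several variables}, Canad. Math. Bull. 41 (1998), 125--128.

\bibitem[Br]{Br} J.~Br\'emont, \emph{Gibbs measures at temperature zero}, Nonlinearity 16 (2003), 419--426.

\bibitem[CH]{CH} J.-R.~Chazottes and M.~Hochman, \emph{On the zero-temperature limit of Gibbs states}, Comm. Math. Phys. 297 (2010), 265--281.

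\bibitem[CS]{CS} J.-R.~Chazottes and M.~Shinoda, \emph{On the absence of zero-temperature limit of equilibrium states for finite-range interactions on the lattice $\Z^2$}, arXiv:2010.08998.

\bibitem[CEP]{CEP} H.~Cohn, N.~Elkies and J.~Propp, \emph{Local statistics for random domino tilings of the Aztec diamond}, Duke Math. J. 85 (1996), 117--166.

\bibitem[CKP]{CKP} H.~Cohn, R.~Kenyon and J.~Propp, \emph{A variational principle for domino tilings}, J. Amer. Math. Soc. 14 (2001), 297--346.

\bibitem[DS]{DS} D.~De Silva and O.~Savin, \emph{Minimizers of convex functionals arising in random surfaces}, Duke Math. J. 151 (2010), 487--532.

\bibitem[GT]{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[HW]{HW} P.~Hartman and A.~Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. 75 (1953), 449--476.

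\bibitem[Ho]{Ho} R.~Holley, \emph{Remarks on the FKG inequalities}, Comm. Math. Phys. 36 (1974), 227--231.

\bibitem[KO]{KO} R.~Kenyon and A.~Okounkov, \emph{Limit shapes and the complex Burgers equation}, Acta Math. 199 (2007), 263--302.

\bibitem[KOS]{KOS} R.~Kenyon, A.~Okounkov and S.~Sheffield, \emph{Dimers and amoebae}, Ann. of Math. 163 (2006), 1019--1056.

\bibitem[KP]{KP} R.~Kenyon and I.~Prause, \emph{Gradient variational problems in $\R^2$}, arXiv:2006.01219.

\bibitem[Ku]{Ku} N.~Kuchumov, \emph{Limit shapes for the dimer model}, arXiv:1712.08396.

\end{thebibliography}

\end{document}
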